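\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\renewcommand{\P}{\mathbf P}
\newcommand{\bp}{\mathbf p}
\newcommand{\tp}{\widetilde{\mathbf p}}
\newcommand{\bq}{\mathbf q}
\newcommand{\bv}{\mathbf v}
\newcommand{\G}{\mathrm G}
\newcommand{\I}{\mathrm I}
\newcommand{\Y}{\mathsf Y}
\newcommand{\tY}{\widetilde{\mathsf Y}}
\newcommand{\tcY}{\widetilde{\mathscr Y}}
\newcommand{\tS}{\widetilde S}
\newcommand{\cE}{\mathscr E}
\newcommand{\cG}{\mathscr G}
\newcommand{\cI}{\mathscr I}
\newcommand{\cK}{\mathscr K}
\newcommand{\cL}{\mathscr L}
\newcommand{\cM}{\mathscr M}
\newcommand{\cO}{\mathscr O}
\newcommand{\cP}{\mathscr P}
\newcommand{\cR}{\mathscr R}
\newcommand{\cU}{\mathscr U}
\newcommand{\cV}{\mathscr V}
\newcommand{\cW}{\mathscr W}
\newcommand{\cX}{\mathscr X}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
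\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\CGr}{CGr}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{\mathsf S}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[lemm]{Remark}

\begin{document}

\title{Quadrics on singular Gushel--Mukai varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe conics on Gushel--Mukai threefolds and quadric surfaces on Gushel--Mukai fivefolds in terms of double dual EPW surfaces, with no smoothness assumption and in any characteristic other than~$2$, and we determine when the descriptions found by Debarre and Kuznetsov in the smooth complex case remain valid. For smooth complex Gushel--Mukai varieties, we also decide which of the resulting fibrations in projective spaces have a rational section; the one attached to quadric surfaces on a fivefold is always a projective bundle.
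\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be an algebraically closed field of characteristic different from~$2$. In this paper, a Gushel--Mukai (GM) variety of dimension $n\in\{2,\dots,6\}$ is an $n$-dimensional scheme
\[
X=\CGr(2,V_5)\cap\P(W)\cap Q\subset\P(\kk\oplus\bw2V_5)
\]
that avoids the vertex $\bv$ of the cone $\CGr(2,V_5)$ over the Grassmannian, where $W$ is a subspace of dimension $n+5$ and $Q$ is a quadric. It may be singular, reducible, or nonreduced. It is {\sf special} if $\bv\in\P(W)$, and {\sf ordinary} otherwise. We write $\G_k(X)$ for the Hilbert scheme of $k$-dimensional quadrics on~$X$, and $\G^0_k(X)$ for the open subscheme of those whose span is not contained in $\CGr(2,V_5)$.

Conics on a general complex GM threefold were investigated in \cite{Lo,DIM1}, on a general threefold with one node in \cite{Lo,DIM2}, and on a general fourfold in \cite{IM,GLZ}. Debarre and Kuznetsov \cite{DK} then treated all smooth complex GM varieties. Their answer involves the Lagrangian subspace $A\subset\bw3V_6$ of $X$, its Pl\"ucker point $\bp\in\P(V_6^\vee)$, and the double covers $\tY^{\ge\ell}$ of the dual Eisenbud--Popescu--Walter (EPW) loci $\Y^{\ge\ell}\subset\P(V_6^\vee)$ of~$A$. For a smooth ordinary threefold, $\G_1(X)$ is the blowup of a point of $\tY^{\ge2}$; for a smooth fivefold, $\G_2^0(X)$ is an \'etale-locally trivial $\P^1$-fibration over $\tY^{\ge2}$ (\cite[Theorems~1.1, 1.2, 7.3, and~7.5]{DK}).

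These proofs use the normality of the EPW varieties, which is lost in the singular case: one node on $X$ already makes the surface of conics singular along a curve \cite{Lo,DIM2}. We remove the smoothness assumption from both theorems, and we strengthen the conclusion of the second.

For a point $x$ of a scheme $S$, let $\Res_x(S)=\Proj(\Sym^\bullet\cI_x)$ be its {\sf residual scheme} (see \cite{Kl}); it is the blowup of $x$ when $S$ is smooth at~$x$. A {\sf Schubert section} of $X$ is an intersection $X_{U_4}=X\cap\CGr(2,U_4)$, where $U_4\subset V_5$ is a hyperplane. It is cut out by two quadrics in a linear space, and its expected codimension in $X$ is~$2$. The schemes $\tY^{\ge\ell}$ are defined for arbitrary $A$ in Section~\ref{ss:epw}.

\begin{theo}\label{thm:A}
Let $X$ be a GM threefold and let $\tp\in\tY^{\ge2}$ be a point over its Pl\"ucker point.
\begin{enumerate}
\item[(a)] The conics that lie on no Schubert section of dimension at least~$2$ form an open subscheme of $\G_1(X)$, which is isomorphic to an open subscheme of $\Res_{\tp}(\tY^{\ge2})$.
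\item[(b)] If all Schubert sections of $X$ are curves, for instance if $X$ is locally factorial, then
\[
\G_1(X)\simeq\Res_{\tp}(\tY^{\ge2}).
\]
This scheme is the blowup of a smooth point if $X$ is ordinary, and the union of the blowup of a node with a plane if $X$ is special.
\item[(c)] Conversely, if $X$ is integral and there is such an isomorphism, compatible on $\G_1^0(X)$ with the natural maps to $\P(V_6^\vee)$, then all Schubert sections of $X$ are curves.
\end{enumerate}
\end{theo}

The proof is completed in Section~\ref{ss:three}. The isomorphisms are constructed in families, for ordinary and special threefolds at once.

The next result concerns fivefolds.

\begin{theo}\label{thm:B}
Let $X$ be a GM fivefold. The subscheme $\G_2^0(X)$ is open and closed in $\G_2(X)$ and there is a natural morphism $\pi\colon\G_2^0(X)\to\tY^{\ge2}$.
\begin{enumerate}
\item[(a)] It is an \'etale-locally trivial $\P^1$-fibration if and only if $X$ is ordinary and contains no $3$-dimensional quadric, or $X$ is special and contains only one.
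\item[(b)] If this holds and some member of $\G^0_2(X)$ avoids the singular locus of~$X$, then $\G_2^0(X)\simeq\P_{\tY^{\ge2}}(\cE)$ for a vector bundle $\cE$ of rank~$2$.
\item[(c)] If $X$ is smooth and $\kk=\C$, then \textup{(b)} applies, and $\cE$ can be chosen with $c_1(\cE)$ numerically trivial and $c_2(\cE)=4$.
\end{enumerate}
\end{theo}

This is proved in Section~\ref{ss:five}. In particular, the fibration of \cite[Theorem~1.2]{DK} is always Zariski-locally trivial. We do not know whether the assumption on the singular locus in~(b) is needed.

Set $\ell=2k+3-n$. There are four other pairs $(k,n)$ for which \cite{DK} gives a morphism $\pi\colon\G^0_k(X)\to\tY^{\ge\ell}$, with $0\le\ell\le2$, that is birationally a fibration in projective spaces of positive dimension. They behave differently.

\begin{theo}\label{thm:C}
Let $X$ be a smooth complex GM variety of dimension~$n$.
\begin{enumerate}
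\item[(a)] If $(k,n)=(0,3)$ or $(1,5)$, then $\pi\colon\G_k^0(X)\to\tY^{\ge0}$ has no rational section.
\item[(b)] If $(k,n)=(1,4)$ or $(2,6)$, then $\pi\colon\G_k^0(X)\to\tY^{\ge1}$ has a rational section if and only if either $\tY^{\ge1}$ is singular, or it is smooth and carries a divisor class, not divisible by~$2$, whose Beauville--Bogomolov products with all of $H^2(\tY^{\ge1},\Z)$ are even. In particular, it has none for very general~$X$.
\end{enumerate}
\end{theo}

This is proved in Section~\ref{ss:other}. For twisted cubics on a very general GM fourfold, the absence of a rational section was proved by Li Bassi \cite[Proposition~6.3]{LB} by means of moduli spaces of stable objects.

\subsection{General approach}

Away from $\bp$, we use the family of quadrics and the orthogonal Grassmannian of \cite{DK}, which go back to \cite{Lo,IM}. Instead of obtaining $\tY^{\ge\ell}$ as a normalization, we define it by equations, so that it commutes with base change. We can then work over the space of all GM data. There the Hilbert scheme is smooth at the points that matter, and Zariski's main theorem applies.

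The main step is the analysis of conics over~$\bp$. We write a threefold as a linear section of a sixfold and obtain six equations for $\tY^{\ge2}$ near~$\bp$. They show that the ideal of $\tp$ becomes invertible on the universal Hilbert scheme, and that the universal residual scheme is smooth along the image of the resulting morphism.

\subsection{Conventions and plan}

We use the same letter for a quadratic form, its polar bilinear form, and the induced map to the dual space. A subscript on $U$ or $V$ indicates the dimension, and $H$ is the hyperplane class of $\P(V_6^\vee)$ or any of its pullbacks.

Section~\ref{sec:prelim} introduces the double covers. Section~\ref{sec:hilb} describes the Hilbert schemes away from~$\bp$, and Section~\ref{sec:pl} treats conics over~$\bp$. The three theorems are deduced in Section~\ref{sec:explicit}.

\section{Preliminaries}\label{sec:prelim}

\subsection{GM varieties}

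Fix a volume form on $V_5$ and set $E=\bw2V_5$, so that $E^\vee=\bw2V_5^\vee=\bw3V_5$. Let $\widehat E=\kk\bv\oplus E$, with projections $t\colon\widehat E\to\kk$ and $\mu\colon\widehat E\to E$. The equations of $X$ in $\P(W)$ are given by the map $\bq\colon V_6=V_5\oplus\kk v_0\to\Sym^2W^\vee$, where
\[
\bq(v)(w)=v\wedge\mu w\wedge\mu w\quad(v\in V_5),\qquad \bq(v_0)=Q.
\]
The Pl\"ucker point is $\bp=[V_5]$. The space $N=W^\perp\cap E^\vee$ has dimension $5-n$ if $X$ is ordinary, and $6-n$ if $X$ is special.

Since $\bv\notin X$, we can extend $Q$ to a form $\widehat Q$ on $\widehat E$ with $\widehat Q(\bv)\ne0$. The group $\Gamma$ of automorphisms of $\widehat E$ over $E$ preserves the cone, and completing the square by an element of $\Gamma$ gives $\widehat Q=t^2+q$ with $q\in\Sym^2E^\vee$. Set $L=\kk^{6-n}$ and
\[
\cM=\{(q,\lambda)\mid q\in\Sym^2E^\vee,\ \lambda\colon\widehat E\to L\text{ surjective}\}.
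\]
Taking $W=\ker\lambda$ and $Q=(t^2+q)|_W$ defines a family $\cX\to\cM$ in which every GM variety of dimension $n$ occurs. Our constructions also make sense for its fibers of excess dimension. The complement of $\cM$ in an affine space has codimension at least~$2$, so line bundles on $\cM$ are trivial and units are constant.

For a hyperplane $U_4\subset V_5$, set
\[
\cW_{U_4}=W\cap(\kk\bv\oplus\bw2U_4),\qquad j(U_4)=\dim(N\cap\bw3U_4).
\]
The annihilator of $\kk\bv\oplus\bw2U_4$ is $\bw3U_4$, hence $\dim\cW_{U_4}=n+1+j(U_4)$. The function $j$ is identically zero if and only if $N$ contains no (nonzero) decomposable vectors. The forms $\bq(U_4)$ vanish on $\cW_{U_4}$, and $X_{U_4}$ is the base scheme in $\P(\cW_{U_4})$ of the pencil $V_6/U_4$.

Every linear subspace of $\CGr(2,V_5)$ lies in some $\P(\kk\bv\oplus V_1\wedge V_5)$ or in some $\P(\kk\bv\oplus\bw2V_3)$. As in \cite{DK}, we speak of $\sigma$- and $\tau$-planes accordingly, and of $\sigma$- and $\tau$-conics for conics in such planes. A plane has both types exactly when it contains~$\bv$. Every plane in the cone lies in some $\CGr(2,U_4)$.

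For $y\in V_5^\vee$, contraction with $y$ is a symmetric map $P_y\colon E^\vee=\bw3V_5\to E$, that is, a quadratic form on~$E^\vee$. If $\ker y=U_4$, it has kernel $\bw3U_4$ and image $\bw2U_4$. Up to a scalar, the transpose of $y\mapsto P_y$ is the wedge product of skew forms $\kappa\colon\Sym^2E^\vee\to\bw4V_5^\vee=V_5$. The following is \cite[Corollary~2.2]{DK}.

\begin{lemm}\label{lem:kappa}
Let $N'\subset E^\vee$ contain no decomposable vectors. If $\dim N'=2$, then $\kappa|_{\Sym^2N'}$ is injective. If $\dim N'=3$, it is surjective and its kernel is spanned by a nondegenerate tensor.
\end{lemm}

\begin{proof}
It suffices to show that $\omega\wedge\omega'\neq0$ for nonzero $\omega,\omega'\in N'$. This is clear if they are proportional, since $\omega\wedge\omega$ spans $\ker\omega$. Otherwise, $\omega\wedge\omega'=0$ implies that $\omega+\omega'$ and $\omega-\omega'$ have the same square, hence the same kernel. They then span a pencil of skew forms on a $4$-dimensional space, and the Pfaffian has a zero on it, a contradiction.
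\end{proof}

\subsection{Double covers}

Let $\Phi$ be a quadratic form on a vector bundle $F$ over a $\kk$-scheme~$S$, and let $r=\rk F-\ell$. Define $\tS^{\ge\ell}(\Phi)$ in the total space of $\bw rF^\vee=\bw\ell F\otimes\det F^\vee$ by the equations
\begin{equation}\label{eq:weyl}
\Phi(F)\wedge\xi=0,\qquad \xi\otimes\xi=\bw r\Phi.
\end{equation}
These are the classical relations between the vector invariants of $\mathrm{SO}(r)$ \cite{We}. By Laplace expansion, they imply $\bw{r+1}\Phi=0$. Thus $\tS^{\ge\ell}(\Phi)$ is finite over the locus of corank $\ge\ell$, and its geometric fibers are the orbits of the involution $\iota\colon\xi\mapsto-\xi$. An {\sf orientation} of a nondegenerate form is a solution of~\eqref{eq:weyl} with $\ell=0$. In rank $2\rho$, it selects one of the two families of isotropic subspaces of dimension~$\rho$, which we denote by $\OGr^+$.

\begin{lemm}\label{lem:cover}
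\textup{(a)} Assume $(F,\Phi)=(F',\Phi')\perp(F'',\Phi'')$, where $\Phi''$ is nondegenerate, with determinant $d$ in some trivialization of $\det F''$. Set $r'=\rk F'-\ell$. If $d$ is a square, $\tS^{\ge\ell}(\Phi)\simeq\tS^{\ge\ell}(\Phi')$. If $r'=1$, then
\[
\tS^{\ge\ell}(\Phi)\simeq\{s\in F'^\vee\mid s^2=d\,\Phi'\}.
\]

\textup{(b)} Assume that $r=2\rho>0$ and that $\Phi$ has corank at most $\ell+1$ everywhere. On $\tS=\tS^{\ge\ell}(\Phi)$, there are an oriented nondegenerate quadratic bundle $\cV$ of rank $r$ and a map $F\to\cV$ that pulls back the form to $\Phi$ and the orientation to~$\xi$. They are unique up to a unique isomorphism. Taking preimages in $F$ gives an isomorphism of schemes
\[
\OGr^+_{\tS}(\rho,\cV)\simeq\OGr_S(\ell+\rho,F).
\]
\end{lemm}

\begin{proof}
(a) The equations $\Phi(F'')\wedge\xi=0$ say that $\xi=\xi'\wedge\xi''$, where $\xi''$ is the chosen generator of $\det F''^\vee$. The remaining equations are $\Phi'(F')\wedge\xi'=0$ and $\xi'\otimes\xi'=d\bw{r'}\Phi'$, together with the vanishing of the larger minors of~$\Phi'$, which follows from these. When $r'=1$, the first equation follows from the second.

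(b) \'Etale locally, there is a decomposition as in (a) with $\rk F''=r-1$ and $d=1$. Take $\cV=\langle1\rangle\perp F''$, with the map $s\oplus\mathrm{id}$. In any other solution, $F''$ embeds, its orthogonal complement has a unique unit vector compatible with the orientations, and $F'$ maps to this complement by the linear form~$s$. This proves uniqueness, hence existence by descent.

We check the last assertion in the same local situation, after an arbitrary base change. Let $R\subset F$ be an isotropic subbundle of corank~$\rho$. Isotropic subspaces in the fibers of $F''$ have dimension at most $\rho-1$, so $F''\to F/R$ is surjective. Hence $R''=R\cap F''$ is an isotropic subbundle of rank $\rho-1$, and $R/R''$ is the graph of a map from $F'$ to the line bundle $R''^\perp/R''$, the orthogonal being taken in~$F''$. This line bundle has a unique generator $e$ of square $-1$ such that $R''+\langle(1,e)\rangle\subset\langle1\rangle\perp F''$ belongs to $\OGr^+$. The graph of a map $s\cdot e$ is isotropic if and only if $s^2=\Phi'$. Thus $R$ amounts to the pair $(s,R'')$, and it is the preimage of $R''+\langle(1,e)\rangle$.
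\end{proof}

Part (b) is a version of \cite[Lemma~5.5(c)]{DK} with no assumption on the codimensions of the strata.

\subsection{Lagrangian data and double EPW schemes}\label{ss:epw}

Following \cite[Theorem~3.6]{DK1}, set
\[
A=\{(w,\phi)\in W\oplus E^\vee\mid Q(w,-)+\phi\circ\mu=0\text{ in }W^\vee\}.
\]
Since $\bv\notin X$, this space has dimension~$10$, and $(w,\phi)\mapsto\phi+v_0\wedge\mu w$ embeds it in $\bw3V_6$ as a Lagrangian subspace with $A\cap\bw3V_5=N$. These spaces form a bundle on~$\cM$. The image does not change if $(v_0,Q)$ is replaced by $(v_0+v,Q+\bq(v))$ with $v\in V_5$.

For $[U_5]\in\P(V_6^\vee)$, set $c(U_5)=\dim(A\cap\bw3U_5)$. This is the corank of the wedge pairing $\varphi$ between $A$ and $\bw3\cU_5$, where $\cU_5$ is the tautological bundle. Its degeneracy schemes are the $\Y^{\ge\ell}$ (denoted by $\Y^{\ge\ell}_{A^\perp}$ in \cite{DK}), and we set $\Y^\ell=\Y^{\ge\ell}\smallsetminus\Y^{\ge\ell+1}$. After trivializing $\det A$, we may view $\bw{10-\ell}\varphi$ as a section of $\bw\ell A\otimes\bw\ell(\bw3\cU_5)(6H)$. We define $\tY^{\ge\ell}$ in the total space of $\bw\ell A\otimes\cO(3H)$ by the conditions
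\begin{equation}\label{eq:epw}
\xi\in\bw\ell(\bw3\cU_5)(3H),\qquad\xi\otimes\xi=\bw{10-\ell}\varphi.
\end{equation}
It depends only on $A$ and, as before, it is finite over $\Y^{\ge\ell}$, with fibers the orbits of~$\iota$. The same equations define a scheme $\tcY^{\ge\ell}$ over~$\cM$ with fibers $\tY^{\ge\ell}$.

\begin{rema}\label{rem:same}
If $\kk=\C$ and $A$ contains no decomposable vectors, $\tY^{\ge\ell}$ is, for $\ell\le2$, the normal double cover of \cite[Theorem~5.2]{DK2} that is used in \cite{DK}. For $\ell=0$, this is clear. For $\ell=1$, our equations are O'Grady's \cite[Proposition~3.1]{O2}. For $\ell=2$, both covers are given over $\Y^2$ by the self-duality of the line bundle $\det(\ker\varphi)(3H)$. Ours is also normal over the finite set $\Y^3$: each such point is the Pl\"ucker point of a special threefold, so there is a node above it by Corollary~\ref{cor:local} below.
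\end{rema}

The hyperplanes not containing $v_0$ are the $U_5=\{v-y(v)v_0\mid v\in V_5\}$, for $y\in V_5^\vee$. They form an affine chart centered at~$\bp$. By changing $v_0$, we can place any given point in this chart. On $F=W\oplus E^\vee$, consider the forms
\[
\Phi_y(w,\phi)=Q(w)+2\phi(\mu w)+P_y(\phi).
\]

\begin{lemm}\label{lem:Phi}
The corank of $\Phi_y$ is $c(U_5)$ and, over $S=\cM\times V_5^\vee$, we have $\tcY^{\ge\ell}\simeq\tS^{\ge\ell}(\Phi)$.
\end{lemm}

\begin{proof}
The map $F\to W^\vee$ induced by $\Phi$ is surjective with kernel~$A$. We have $\bw3U_5=\{\phi-v_0\wedge P_y\phi\}\simeq E^\vee=F/W$, and $\varphi$ is the pairing between $A$ and $F/W$ induced by~$\Phi$. With rows adapted to $A\subset F$ and columns adapted to $W\subset F$, the matrix of $\Phi$ is therefore
$\left(\begin{smallmatrix}0&\varphi\\1&*\end{smallmatrix}\right)$.
So $\Phi$ and $\varphi$ have the same degeneracy schemes.

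Trivialize all determinants. An element $\xi\in\bw\ell F$ is killed by contraction with $\Phi(W)$ if and only if it lies in $\bw\ell A$. It is then killed by contraction with $\Phi(E^\vee)$ if and only if it lies in $\bw\ell(\bw3\cU_5)$. Thus the linear conditions in \eqref{eq:weyl} and~\eqref{eq:epw} agree.

By the shape of the matrix, the projection $\bw\ell F\otimes\bw\ell F\to\bw\ell F\otimes\bw\ell(F/W)$ sends $\bw r\Phi$ to $\bw{10-\ell}\varphi$, up to a unit. This unit is a constant and can be absorbed in~$\xi$. So \eqref{eq:weyl} implies~\eqref{eq:epw}. Conversely, \eqref{eq:epw} implies $\bw{r+1}\Phi=0$. The tensor $\xi\otimes\xi-\bw r\Phi$ is then killed by contraction of its second factor with $\Phi(F)$, and its projection is zero. Since $\Phi(F)+(F/W)^\vee=F^\vee$, it vanishes.
\end{proof}

For $U_5\ne V_5$, we always write $U_4=U_5\cap V_5$. Let $\psi$ be the restriction to $\cW_{U_4}$ of $\bq(u)$, for any $u\in U_5\cap(v_0+V_5)$. This is the family of quadrics of \cite[Section~4]{DK}. Where $j=0$, the spaces $\cW_{U_4}$ form a bundle $\cW=\ker(\cO\oplus\bw2\cU_4\to L\otimes\cO)$ and, since $V_5/\cU_4\simeq\cO(H)$,
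\begin{equation}\label{eq:chW}
c_1(\cW)=-3H,\qquad\ch_2(\cW)=-\tfrac12H^2.
\end{equation}

\begin{lemm}\label{lem:psi}
The corank of $\psi$ is $c(U_5)-j(U_4)$. On the open subset $S\subset\cM\times\P(V_6^\vee)$ where $U_5\ne V_5$ and $j=0$, the schemes $\tcY^{\ge\ell}$ and $\tS^{\ge\ell}(\psi)$ are Zariski-locally isomorphic over~$S$.
\end{lemm}

\begin{proof}
Choose $v_1\in V_5$ with $y(v_1)=1$. The subspace $I=\bw3U_4\subset F$ is isotropic, it meets $\ker\Phi_y$ in $N\cap I$, and $I^\perp=\cW_{U_4}\oplus E^\vee$. On $I^\perp/I=\cW_{U_4}\oplus(v_1\wedge\bw2U_4)$, we have
\[
\Phi_y(w,v_1\wedge x)=\psi(w)+v_1\wedge(x+\mu w)\wedge(x+\mu w).
\]
The last term is a hyperbolic form of rank~$6$. This gives the corank. It also shows that, locally on~$S$, the form $\Phi$ is the orthogonal sum of $\psi$ and a hyperbolic form of rank~$14$. Now apply Lemmas~\ref{lem:cover}(a) and~\ref{lem:Phi}.
\end{proof}

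The following known facts are needed only for Remark~\ref{rem:same} and Theorems~\ref{thm:B}(c) and~\ref{thm:C}.

\begin{theo}\label{thm:known}
Let $X$ be a smooth complex GM variety of dimension at least~$3$.
\begin{enumerate}
\item[(a)] \textup{(O'Grady, Debarre--Kuznetsov; see \cite[Theorems~2.5, 2.6, and~2.8]{DK}.)} The space $A$ contains no decomposable vectors, and $A\cap(v\wedge\bw2V_6)=0$ for general~$v$. The scheme $\Y^{\ge2}$ is a surface of degree~$40$, smooth outside the finite set $\Y^3$, which is empty for general~$A$, and $\Y^{\ge4}=\varnothing$. For $\ell\le2$, the scheme $\tY^{\ge\ell}$ is integral, and $\tY^{\ge1}$ is smooth if and only if $\Y^3=\varnothing$. For any Lagrangian $A$ with no decomposable vectors, each point of $\Y^c$ is the Pl\"ucker point of smooth GM varieties with Lagrangian~$A$, an ordinary one of dimension $5-c$ and a special one of dimension $6-c$.
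\item[(b)] If $\Y^3=\varnothing$, then $\tY^{\ge1}$ is a hyper-K\"ahler fourfold of $\mathrm{K3}^{[2]}$-type, $H$ has square~$2$, the involution acts by $-1$ on $H^\perp$, and the Picard number is~$1$ for very general~$A$ \cite{O1}. The fixed surface $Z\simeq\Y^{\ge2}$ has class $5H^2-\frac13c_2(\tY^{\ge1})$ \cite[Section~4]{Fe} and satisfies $K_Z^2=360$ and $c_2(Z)=192$ \cite{Be}.
\end{enumerate}
\end{theo}

\section{Hilbert schemes and orthogonal Grassmannians}\label{sec:hilb}

\subsection{The universal Hilbert schemes}

Let $\G'_k(X)\subset\G_k(X)$ be the open subscheme of quadrics whose span $\P(R)$ is not contained in~$X$. Consider also the orthogonal Grassmannian
\[
\I_k(X)=\{(U_5,R)\mid U_5\ne V_5,\ R\subset\cW_{U_4},\ \dim R=k+2,\ \psi|_R=0\},
\]
with its natural scheme structure. We use the same notation for the relative versions over~$\cM$. The next lemma extends \cite[Corollary~6.7]{DK}.

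\begin{lemm}\label{lem:open}
The kernel $U_5$ of $V_6\to\Sym^2R^\vee$ defines a morphism $\beta\colon\G'_k(\cX)\to\P(V_6^\vee)$, and $\G_k^0(\cX)$ is the complement of $\beta^{-1}(\bp)$. It is isomorphic to the open subscheme of $\I_k(\cX)$ where $\P(R)\not\subset X$.
\end{lemm}

\begin{proof}
Consider a family of quadrics over an arbitrary base, with local equation $\theta\in\Sym^2R^\vee$. It lies in $\cX$ if and only if $\bq(v)|_R=f(v)\theta$ for a linear form $f$ on~$V_6$. It belongs to $\G'_k$ when $f$ vanishes nowhere, and to $\G^0_k$ when $f|_{V_5}$ vanishes nowhere. So $\G'_k$ is the scheme of pairs $(U_5,R)$ with $\bq(U_5)|_R=0$ and $\bq|_R\ne0$.

For $x\in E$ and $h\in V_5^\vee$, we have $(h\lrcorner x)\wedge x\wedge x=0$; this follows over $\Z$ by contracting the identity $x\wedge x\wedge x=0$. Therefore $f(h\lrcorner\mu w)\,\theta(w)=0$ as a cubic form in $w\in R$. Since $\theta$ is nonzero on each fiber, it is not a zero divisor, so $f\lrcorner\mu(R)=0$. When $U_5\ne V_5$, this says that $R\subset\cW_{U_4}$, and the condition $\bq(U_5)|_R=0$ becomes $\psi|_R=0$.
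\end{proof}

From now on, we assume
\[
\ell=2k+3-n\ge0,\qquad\rho=n-k-1\ge1,
\]
so that $n+1=\ell+2\rho$ and $k+2=\ell+\rho$. Set $\cG=\G_1'(\cX)$ and let $\cG^\sigma,\cG^\tau\subset\cG$ be the reduced loci of $\sigma$- and $\tau$-conics. Their union is the set $\beta^{-1}(\bp)$.

\begin{lemm}\label{lem:smooth}
The schemes $\I_k(\cX)$ and $\cG$ are smooth and irreducible. The loci $\cG^\sigma$ and $\cG^\tau$ are irreducible, and $\cG^\sigma$ is a divisor.
\end{lemm}

\begin{proof}
Let $B$ be the Hilbert scheme of conics on the homogeneous variety $\CGr(2,V_5)\smallsetminus\{\bv\}$. It is smooth of dimension~$16$ by the argument of \cite[Section~3.3]{DK}, which does not depend on the characteristic. Indeed, the normal bundle $N_C$ of a reduced conic is generically generated by global sections, so $H^1(N_C)=0$. If $C$ is a double structure on a line~$D$, there is an exact sequence $N_D\to N_C|_D\to\cO_D(2)\to0$ (see \cite[Lemma~A.2.4]{KPS}). So $N_C|_D$ is globally generated, and $H^1(N_C)=0$ because $N_C$ is an extension of $N_C|_D$ by $N_C|_D(-1)$.

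The $\sigma$- and $\tau$-conics form irreducible subsets of $B$ of dimensions $10+5$ and $9+5$. By the proof of Lemma~\ref{lem:open}, their complement is an open subset of a $\Gr(3,7)$-bundle over $\P(V_5^\vee)$. Hence $B$ is irreducible.

If we allow all forms $\widehat Q$ with $\widehat Q(\bv)\ne0$ instead of the forms $t^2+q$, the scheme $\cG$ is replaced by an open subset $\cG_1$ of a vector bundle over~$B$. The action map $\Gamma\times\cG\to\cG_1$ is an \'etale double cover. Hence $\cG$ is smooth, $\cG^\sigma$ has pure codimension~$1$, and the condition $\bv\notin R$ defines a dense subset in each of $\cG$, $\cG^\sigma$, and~$\cG^\tau$. When $\bv\notin R$, the restriction $\Sym^2E^\vee\to\Sym^2R^\vee$ is surjective, so this part of $\cG$ is open in an affine bundle over an open subset of~$B$. Irreducibility follows.

The proof for $\I_k(\cX)$ is the same, with $B$ replaced by the Grassmann bundle of pairs $(U_5,R)$ with $U_5\ne V_5$ and $R\subset\kk\bv\oplus\bw2U_4$.
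\end{proof}

\subsection{The morphism to the double cover}

Let $\Omega\subset\cM\times\P(V_6^\vee)$ be the open subset defined by
\[
U_5\ne V_5,\qquad j(U_4)=0,\qquad c(U_5)\le\ell+1.
\]

\begin{prop}\label{prop:pi}
The projection of $\I_k(\cX)$ to $\cM\times\P(V_6^\vee)$ lifts to a morphism $\pi\colon\I_k(\cX)\to\tcY^{\ge\ell}$. Over~$\Omega$, there is an isomorphism $\tcY^{\ge\ell}\simeq\widetilde\Omega^{\ge\ell}(\psi)$ that identifies $\pi$ with the fibration $\OGr^+(\rho,\cV)$ of Lemma~\textup{\ref{lem:cover}(b)}. For $k=1$, the restriction of $\pi$ to $\G_1^0(\cX)$ extends to~$\cG$.
\end{prop}

For $\rho=1,2,3$, the fibers over $\Omega$ are $\P^0$, $\P^1$, $\P^3$.

\begin{proof}
By Lemma~\ref{lem:cover}(b), the morphism $\I_k(\cX)|_\Omega\to\widetilde\Omega^{\ge\ell}(\psi)$ is smooth and surjective. The target is nonempty, since we can choose $Q$ so that a given $\psi$ has corank~$\ell$. It is therefore integral by Lemma~\ref{lem:smooth}. At its generic point, any two of the local isomorphisms of Lemma~\ref{lem:psi} agree up to~$\iota$. After composing some of them with~$\iota$, they glue. This defines $\pi$ on a dense open subset. It extends to the normal varieties $\I_k(\cX)$ and $\cG$ because $\tcY^{\ge\ell}$ is finite over $\cM\times\P(V_6^\vee)$.
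\end{proof}

\begin{lemm}\label{lem:bad}
Assume $(k,n)=(1,3)$ or $(2,5)$, so that $\ell=2$ and $\rho=k$.
\begin{enumerate}
\item[(a)] The fiber of $\I_k(X)$ over a point of $\Y^{\ge2}\smallsetminus\{\bp\}$ outside $\Omega$ has dimension at least~$k$.
\item[(b)] If $N$ contains a decomposable vector, there is such a point.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) By Lemma~\ref{lem:psi}, maximal isotropic subspaces for $\psi$ have dimension $\lfloor(n+1+c)/2\rfloor\ge k+2$. If $c\ge4$, this is at least $k+3$ and the fiber contains $\P^{k+2}$. If $j\ge1$, choose a subspace of $\cW_{U_4}$ of dimension $2k+3$ containing an isotropic subspace of dimension $k+2$. The restriction of $\psi$ to it is degenerate, hence a limit of forms of corank~$1$. For these, the isotropic subspaces of dimension $k+2$ form a variety of dimension $\binom{k+1}2\ge k$. We conclude by semicontinuity.

(b) Assume $\bw3U_3\subset N$. On the plane of hyperplanes $U_5\supset U_3$, the determinant of the pairing between $A/\bw3U_3$ and $\bw3\cU_5/\bw3U_3$ is a section of $\cO(6)$. It vanishes at some point other than~$\bp$. At that point, $c\ge2$ and $j\ge1$.
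\end{proof}

\section{Conics over the Pl\"ucker point}\label{sec:pl}

In this section, $n=3$, $k=1$, and $\dim L=3$. We write $a=\lambda(\bv)\in L$, so that $X$ is special exactly when $a=0$. We also denote by $\lambda$ the induced map $\Sym^2\widehat E\to\Sym^2L$, and we view $P_y$ as an element of $\Sym^2E$.

\subsection{A local model}

Set $d(y)=\det(1-qP_y)=1+d_1(y)+O(y^2)$, with $d_1$ linear.

\begin{lemm}\label{lem:model}
Locally over $\cM$, the open subscheme of $\tcY^{\ge2}$ where $d(y)\ne0$ is isomorphic to the scheme of pairs $(y,s)\in V_5^\vee\times L$ with $d(y)\ne0$ and
\begin{equation}\label{eq:model}
s^2=d(y)\bigl(a^2-\lambda(P_y(1-qP_y)^{-1})\bigr)=a^2+d_1(y)a^2-\lambda(P_y)+O(y^2).
\end{equation}
Moreover, $c(U_5)\le3$ when $d(y)\ne0$.
\end{lemm}

\begin{proof}
Define $\widehat\Phi_y$ on $\widehat F=\widehat E\oplus E^\vee$ by the same formula as $\Phi_y$, using $\widehat Q=t^2+q$. Its determinant is $d(y)$, up to a constant. Solving the system $qx+\phi=\omega$, $x+P_y\phi=0$ shows that its inverse form restricts on $\widehat E^\vee$ to $\bv^2-P_y(1-qP_y)^{-1}$.

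On $\widehat F\oplus L^\vee$, consider the form $\Xi(w,\phi,\nu)=\widehat\Phi_y(w,\phi)+2\nu(\lambda w)$. Choose locally a complement $W'$ of $W$ in~$\widehat E$. Then $W'\oplus L^\vee$ is hyperbolic and its orthogonal complement is isometric to $(F,\Phi_y)$. On the other hand, $\widehat F$ is nondegenerate and its orthogonal complement is $L^\vee$ with the form $-\lambda(\bv^2-P_y(1-qP_y)^{-1})$. In particular, the corank is at most~$3$. Apply Lemma~\ref{lem:cover}(a) to both decompositions, and use Lemma~\ref{lem:Phi}.
\end{proof}

The points over $\bp$ are $(y,s)=(0,\pm a)$. To compute residual schemes, we use the following rule. If $S\subset\mathbf A^m$ contains the origin and is defined by equations~$f_i$, then $\Res_0(S)$ is defined in $\Bl_0(\mathbf A^m)$ by the $f_i/e$, where $e$ is a local equation of the exceptional divisor. This follows from the right exactness of the symmetric algebra, and it holds over any base.

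\begin{coro}\label{cor:local}
Assume that $N$ contains no decomposable vectors and let $\tp\in\tY^{\ge2}$ lie over~$\bp$. If $X$ is ordinary, $\tY^{\ge2}$ is a smooth surface at~$\tp$. If $X$ is special, it is a surface with a node at~$\tp$, and $\Res_{\tp}(\tY^{\ge2})$ is the union of $\Bl_{\tp}(\tY^{\ge2})$ and a plane, meeting along a smooth conic.
\end{coro}

\begin{proof}
If $a\ne0$, the derivative of \eqref{eq:model} in $s$ has image $aL$. The derivative in $y$ surjects onto $\Sym^2(L/a)=\Sym^2N^\vee$ by Lemma~\ref{lem:kappa}. So the six equations in eight variables define a smooth surface.

If $a=0$, then $L=N^\vee$. By the same lemma, $y\mapsto\lambda(P_y)$ is an isomorphism onto the hyperplane of $\Sym^2L$ defined by a nondegenerate form $\theta$ on~$L$. Formally, five of the equations express $y$ as $O(s^2)$, and the last becomes $\theta(s)+O(s^4)=0$. The description of the residual scheme follows from the rule above.
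\end{proof}

\begin{lemm}\label{lem:signs}
After replacing $s$ by $-s$ if necessary, the morphism $\pi$ sends $\cG^\sigma$ to $(0,a)$ and $\cG^\tau$ to $(0,-a)$. Both loci dominate~$\cM$.
\end{lemm}

\begin{proof}
On each of the two irreducible loci, $s=\pm a$ with a constant sign. It is therefore enough to show that both points are in the image of $\pi$ over a general point of~$\cM$.

Planes in the cone that avoid $\bv$ depend on at most $10$ parameters, and each imposes $9+6$ conditions on~$\cM$. So there is a dense open subset of $\cM$ over which $X$ contains no planes, $a\ne0$, and $N$ contains no decomposable vectors. Over it, $\cG$ is proper, so its image is closed. By Lemma~\ref{lem:open} and Proposition~\ref{prop:pi}, the image contains all solutions of \eqref{eq:model} with $y\ne0$. These are dense among all solutions, because each component of \eqref{eq:model} has dimension at least $\dim\cM+2$, while the locus $y=0$ is finite over~$\cM$.
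\end{proof}

With this choice, the local sections $(0,a)$ glue to a section $\tp\colon\cM\to\tcY^{\ge2}$, whose image is the closure of $\pi(\cG^\sigma)$. Let $\cI$ be its ideal and set $\cP=\Proj(\Sym^\bullet\cI)$. As $\cO/\cI$ is flat over~$\cM$, the formation of~$\cI$, hence of~$\cP$, commutes with base change. The fibers of $\cP\to\cM$ are thus the schemes $\Res_{\tp}(\tY^{\ge2})$. If we write $(y,s-a)=e(u,z)$, the equations of $\cP$ become
\begin{equation}\label{eq:P}
2az-d_1(u)a^2+\lambda(P_u)+O(e)=0.
\end{equation}

\subsection{The morphism to the residual scheme}

Let $\cG^\circ\subset\G_1(\cX)$ be the locus of conics $C\subset X$ such that every Schubert section containing $C$ is a curve. It is open, by semicontinuity of fiber dimension and properness of $\P(V_5^\vee)$. The span $\P(R)$ of any conic lies in some $\P(\cW_{U_4})$, so $\cG^\circ\subset\cG$. If $X_{U_4}$ is a curve, then
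\begin{equation}\label{eq:curve}
j(U_4)=0\quad\text{and}\quad V_6/U_4\to\Sym^2\cW_{U_4}^\vee\text{ is injective.}
\end{equation}

\begin{lemm}\label{lem:tau}
Let $C\subset X$ be a $\tau$-conic in $\cG^\circ$, with $R\subset T=\kk\bv\oplus\bw2V_3$. Then $\lambda(T)$ is a line $\kk b$, the map $V_5^\vee\to\Sym^2(L/b)$ induced by $u\mapsto\lambda(P_u)$ is surjective, and $C$ is determined by $X$ and $\kk b$. If $\bv\notin R$, we can take $b=a$.
\end{lemm}

\begin{proof}
If $T\subset W$, the Schubert sections with $U_4\supset V_3$ contain both $C$ and a quadric surface in~$\P(T)$. This is excluded, so $W\cap T=R$ and $\lambda(T)$ is a line, spanned by $a$ if $\bv\notin R$.

The pencil $N'=(L/b)^\vee\subset N$ consists of skew forms vanishing on~$V_3$. A decomposable form vanishing on $V_3$ vanishes on some $U_4\supset V_3$, so $N'$ contains no decomposable vectors by~\eqref{eq:curve}. By Lemma~\ref{lem:kappa}, $\kappa$ is injective on $\Sym^2N'$, which is the required surjectivity. Finally, $V_3$ contains the kernel of every nonzero form in~$N'$, so $V_3=\kappa(\Sym^2N')$. This determines $T$, $R$, and~$C$.
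\end{proof}

\begin{prop}\label{prop:main}
The morphism $\pi$ lifts to an open embedding $g\colon\cG^\circ\to\cP$.
\end{prop}

\begin{proof}
\emph{Construction of $g$.} We show that $\cI\cdot\cO_{\cG^\circ}$ is the ideal of the Cartier divisor~$\cG^\sigma$. At a $\tau$-conic with $\bv\notin R$, we have $s-a=-2a\ne0$ by Lemmas~\ref{lem:signs} and~\ref{lem:tau}. Hence $\cI\cdot\cO_{\cG^\circ}$ is the unit ideal outside~$\cG^\sigma$. Near a point $C\in\cG^\sigma\cap\cG^\circ$, let $e$ be an equation of $\cG^\sigma$ and write $(y,s-a)=e(u,z)$. We need $(u,z)\ne0$ at~$C$. It suffices to find an arc through $C$ along which $(y,s-a)$ vanishes to order exactly~$1$; its leading term then gives the point $[u:z]$.

Assume first $\bv\notin R$. Then $\mu(R)$ is a maximal isotropic subspace of $\bw2U_4$, for a unique $U_4=\ker u_0$. Choose $v_1$ with $u_0(v_1)=1$, an isotropic complement $\Pi$ of $\mu(R)$, and a linear map $\chi\colon R\to\Pi$ with $2\bq(v_1)(w,\chi w)=Q(w)$. For $v\in V_5$ and $w\in R$, we get
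\[
\bq(v)(w+\epsilon\chi w)=\epsilon\,u_0(v)\,Q(w).
\]
Since $\mu$ is injective on $R_\epsilon=(1+\epsilon\chi)R$, we can deform $(q,\lambda)$ so that $\widehat Q_\epsilon(w+\epsilon\chi w)=Q(w)$ and $\lambda_\epsilon(R_\epsilon)=0$. This is an arc in $\cG$ along which $y=\epsilon u_0$. Thus $u\ne0$ and $\ker u=U_4$ at~$C$.

Assume now $\bv\in R$. Then $a=0$ and $C$ is also a $\tau$-conic. With the notation of Lemma~\ref{lem:tau}, choose $x\in\bw2V_3$ with $\lambda(x)=b$. Keep $q$ fixed and set
\[
\lambda_\epsilon=\lambda+\epsilon\,t\,b,\qquad R_\epsilon=\mu(R)\oplus\kk(\bv-\epsilon x).
\]
This is an arc in $\cG^\tau$ along which $a=\epsilon b$. By Lemma~\ref{lem:signs}, $(y,s-a)=(0,-2\epsilon b)$. Thus $[u:z]=[0:b]$ at~$C$.

The surjection $\pi^*\cI\to\cO_{\cG^\circ}(-\cG^\sigma)$ now defines~$g$. On $\cG^\circ\smallsetminus\beta^{-1}(\bp)$, which lies over $\Omega$ by \eqref{eq:curve} and Lemma~\ref{lem:psi}, it is an open embedding by Lemma~\ref{lem:open} and Proposition~\ref{prop:pi}.

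\emph{The scheme $\cP$ is smooth along the image.} Away from~$\bp$, this follows from the smoothness of~$\cG$. Over~$\bp$, we check that the differential of the equations surjects onto $\Sym^2L$.

For a $\sigma$-conic with $\bv\notin R$, we have $e=0$ and $\ker u=U_4$. Varying $z$ in \eqref{eq:P} gives $aL$, and varying $\lambda|_E$ gives $\lambda(\bw2U_4)\cdot L$. Together they span $\Sym^2L$, because $j(U_4)=0$ means that $\lambda(\kk\bv\oplus\bw2U_4)=L$.

For a conic with $\bv\in R$, we have $e=0$, $a=0$, $u=0$, and $z=b$. Varying $a$ in \eqref{eq:P} gives $bL$, and varying $u$ gives all of $\Sym^2(L/b)$ by Lemma~\ref{lem:tau}.

For a $\tau$-conic with $\bv\notin R$, the scheme $\cP$ is defined by \eqref{eq:model} near $(0,-a)$. Varying $s$ gives $aL$, and varying $y$ gives all of $\Sym^2(L/a)$, again by Lemma~\ref{lem:tau}.

\emph{The morphism $g$ is quasi-finite.} The image of a $\tau$-conic determines $X$ and $\kk b$, hence the conic. The image of a $\sigma$-conic with $\bv\notin R$ determines $X$ and~$U_4$. Its plane lies on the Pl\"ucker quadric of $\P(\cW_{U_4})=\P^3$, which is a surface by \eqref{eq:curve} and so contains at most two planes.

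Since $\cG^\circ$ is irreducible, $g$ is a quasi-finite birational morphism to a connected component of the smooth locus of~$\cP$. It is an open embedding by Zariski's main theorem.
\end{proof}

\section{Explicit descriptions}\label{sec:explicit}

\subsection{Conics on GM threefolds}\label{ss:three}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:A}}]
The involution $\iota$ permutes the points over $\bp$ transitively, so the choice of $\tp$ does not matter.

(a) This is the restriction of Proposition~\ref{prop:main} to a fiber over~$\cM$.

(b) By (a), the projective scheme $\G_1(X)$ is an open and closed subscheme of $\Res_{\tp}(\tY^{\ge2})$. The threefold contains no planes and, by \eqref{eq:curve}, every point other than $\bp$ lies in~$\Omega$. So $\G_1(X)$ contains all points not over~$\bp$. Over the open subset of $\cM$ where $X$ contains no planes, $\cG^\sigma$ and $\cG^\tau$ are proper and dominant, hence surjective. By Lemma~\ref{lem:signs}, $\G_1(X)$ therefore meets the fibers of $\Res_{\tp}(\tY^{\ge2})$ over $\tp$ and $\iota(\tp)$. These are projective spaces, so it contains them. This proves the isomorphism. Its explicit form is given by Corollary~\ref{cor:local}, which applies by~\eqref{eq:curve}.

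Assume now that $X$ is locally factorial. It is a linear section of the sixfold $\CGr(2,V_5)\cap\widehat Q$, which is a local complete intersection and whose section by $t=0$ is $\Gr(2,V_5)\cap\{q=0\}$. The weak Lefschetz theorem for local complete intersections, in \'etale cohomology, gives $b_2(X)=1$. So a surface in $X$ is numerically $m$ times the hyperplane class, with $m\in\Q$. Since $10m^3\in\Z$, we have $m\in\Z$, and the degree of the surface is divisible by~$10$. But a Schubert section of dimension at least $2$ contains a surface of degree at most~$4$. Hence all Schubert sections are curves.

(c) Such an isomorphism forces $\beta$ to have finite fibers on $\G_1^0(X)$. As $X$ is integral of degree~$10$, each Schubert section has dimension at most~$2$ and contains finitely many planes. By Lemma~\ref{lem:open}, the fibers of $\I_1(X)\to\P(V_6^\vee)$ are finite. By Lemma~\ref{lem:bad}, $N$ contains no decomposable vectors.

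If $X$ contained a plane, its conics would give a $\P^5$ in $\Res_{\tp}(\tY^{\ge2})$. The induced map $\P^5\to\P(V_6^\vee)$ would be constant or surjective, and Corollary~\ref{cor:local} excludes both. So $X$ contains no planes.

Suppose that $X_{U_4}\subset\P(\cW_{U_4})=\P^3$ is not a curve. Since it contains no planes, its two equations are linearly dependent: $\bq(U_5)$ vanishes on $\cW_{U_4}$ for some $U_5\supset U_4$. If $U_5\ne V_5$, the fiber of $\I_1(X)$ over $U_5$ is~$\P^3$, a contradiction. If $U_5=V_5$, then $\cW_{U_4}=\kk\bv\oplus\Pi$, with $\Pi\subset\bw2U_4$ maximal isotropic. Then $X$ is special and $N\subset\bw3U_4\oplus(v_1\wedge\Pi)$, where $v_1\in V_5\smallsetminus U_4$. So $P_y|_N=0$ for an equation $y$ of~$U_4$, contrary to Lemma~\ref{lem:kappa}.
\end{proof}

\subsection{Quadric surfaces on GM fivefolds}\label{ss:five}

When $\rho=2$, the bundle $\bw2\cV$ is the sum of two bundles $\bw\pm\cV$ of rank~$3$, where $\bw+\cV$ is the adjoint bundle of the $\P^1$-fibration $\OGr^+(2,\cV)$. By the uniqueness in Lemma~\ref{lem:cover}(b), $\iota^*\cV$ is $\cV$ with the opposite orientation. Hence the class $\Delta=\ch_2(\bw+\cV)$ satisfies
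\begin{equation}\label{eq:Delta}
\Delta+\iota^*\Delta=\ch_2(\bw2\cV)=2\ch_2(\cV).
\end{equation}
If the fibration is $\P(\cE)$, even only topologically, then $\Delta=c_1(\cE)^2-4c_2(\cE)$.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:B}}]
Any $\P^3$ in $\CGr(2,U_4)$ contains $\bv$, so it does not lie in~$X$. Hence $G=\G_2^0(X)$ equals $\I_2(X)$ by Lemma~\ref{lem:open}, and Proposition~\ref{prop:pi} provides~$\pi$. Since $\dim N\le1$, we have $\bp\notin\Y^{\ge2}$. So $G$ is projective, hence closed in $\G_2(X)$.

(a) By Proposition~\ref{prop:pi} and Lemma~\ref{lem:bad}, $\pi$ is a $\P^1$-fibration if and only if $N$ contains no decomposable vectors and $\Y^{\ge4}=\varnothing$. By Lemmas~\ref{lem:psi} and~\ref{lem:open}, the second condition means that $\G^0_3(X)=\I_3(X)$ is empty. The other $3$-dimensional quadrics on $X$ correspond to the spaces $\kk\bv\oplus(V_1\wedge V_5)$ contained in~$W$. There are none if $X$ is ordinary. If $X$ is special and $N=\kk\omega$, the condition is $V_1\subset\ker\omega$. This gives one quadric if $\omega$ has rank~$4$, and infinitely many if it is decomposable.

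(b) Let $i\colon\Sigma_0\hookrightarrow X$ be a member of $G$ in the smooth locus of~$X$. Then $i$ is a regular embedding of codimension~$3$, and $\cO_{\Sigma_0}$ is a perfect complex on~$X$. Let $p_G$ and $p_X$ be the projections from the universal quadric, and consider the line bundle
\[
\cL=\det\mathbf Rp_{G*}\mathbf Lp_X^*\cO_{\Sigma_0}.
\]
Let $D\to G$ be a morphism from a smooth projective curve and let $\Sigma_D\to D$ be the induced family. By Riemann--Roch \cite[Chapter~18]{Fu}, the Euler characteristic of the derived pullback of $\cO_{\Sigma_0}$ is zero on a surface, and is $\deg i^![\Sigma_D]$ on the threefold~$\Sigma_D$. Therefore
\begin{equation}\label{eq:degL}
\deg\cL|_D=\deg i^![\Sigma_D].
\end{equation}

Take for $D$ a fiber of~$\pi$. The corresponding form $\psi$ has rank $3$ or~$4$, and the spaces $\P(R)$ sweep out the quadric $\psi=0$ birationally. Cutting with the Pl\"ucker quadric, we see that $X_{U_4}$ has dimension $3$ and that $p_{X*}[\Sigma_D]=[X_{U_4}]$. Let $\cU$ be the pullback of the tautological bundle of $\Gr(2,V_5)$. Then $X_{U_4}$ is the zero scheme of a section of~$\cU^\vee$, which is regular because $X$ is Cohen--Macaulay. Thus $\deg\cL|_D=\deg c_2(\cU^\vee|_{\Sigma_0})$. Since $\Sigma_0$ is a linear section of $\CGr(2,U_4)$ avoiding~$\bv$, this is the degree of a plane $\Gr(2,U_3)\subset\Gr(2,U_4)$, which is~$1$. It follows that $\cE=(\pi_*\cL(-H))^\vee$ is locally free of rank~$2$ and that $G\simeq\P(\cE)$, with $\cO(1)=\cL(-H)$.

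(c) The hypotheses of (b) hold by Theorem~\ref{thm:known}(a). Let $h$ be the hyperplane class of~$X$. A tangent hyperplane to a quadric $\psi=0$ of rank~$4$ cuts $X_{U_4}$ along two members of~$G$. As $G$ is connected, $2[\Sigma_0]=h\,c_2(\cU^\vee)$ in $H^6(X,\Q)$. By Pieri's formula, $h^3=c_3(V_5/\cU)+2h\,c_2(\cU^\vee)$.

Let $\cR$ be the tautological bundle on $G$ and set $\mathsf r=c_1(\cR^\vee)$. For any curve $D\to G$, the divisor $\Sigma_D\subset\P_D(\cR)$ is the zero scheme of $V_5/\cU_4\to\cO(2h)$, so it has class $2h-H$. Hence $h^3\cdot\Sigma_D=(2\mathsf r-H)\cdot D$. On~$\Sigma_D$, we have $c_3(V_5/\cU)=H\,c_2(\cU_4/\cU)$, and $c_2(\cU_4/\cU)$ has degree~$1$ on the fibers. So \eqref{eq:degL} gives the numerical equivalence $2c_1(\cL)\equiv\mathsf r-H$.

The relative tangent bundle $T_\pi$ is the determinant of the quotient of $\cV$ by the tautological isotropic subbundle, and this quotient is $\cW/\cR$. By \eqref{eq:chW},
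\[
c_1(T_\pi)=\mathsf r-3H\equiv2c_1(\cL(-H)).
\]
Since $T_\pi\simeq\cO(2)\otimes\det\cE$, we obtain $c_1(\cE)\equiv0$, and then $c_1(T_\pi)^3=-8c_2(\cE)$.

This number is the same for all smooth fivefolds: over their locus, $\I_2(\cX)\to\cM$ is a projective equidimensional morphism of smooth varieties, hence flat. So we may assume $\Y^3=\varnothing$. Then $\cV$ is the pullback of $\cW/\cK$, where $\cK=\ker\psi$ has rank~$2$ on the smooth surface $\Y^2$, whose normal bundle in $\P^5$ is $\Sym^2\cK^\vee$. We have $c_1(\cK)\equiv-3H$, and $H^2=40$ on~$\Y^2$. By Theorem~\ref{thm:known}(b),
\[
4\ch_2(\cK)+\tfrac92H^2=\ch_2(\Sym^2\cK^\vee)=3H^2-\tfrac12(360-2\cdot192)=132,
\]
so $\ch_2(\cK)=-12$. By \eqref{eq:chW}, the degree of $\ch_2(\cV)$ on $\tY^{\ge2}$ is $2(-20+12)=-16$. Now \eqref{eq:Delta} gives $c_2(\cE)=4$.
\end{proof}

\subsection{The remaining fibrations}\label{ss:other}

Let $X$ be smooth over $\C$, let $\ell\in\{0,1\}$, and let $K$ be the function field of $\tY^{\ge\ell}$. The generic fiber of $\I_k(X)\to\tY^{\ge\ell}$ is the Severi--Brauer variety $\OGr^+(\rho,\cV_K)$. For $n\ge3$, that of $\G_k^0(X)$ is a dense open subset of it, since $X$ contains no quadric of dimension $n-1$. So $\pi$ has a rational section if and only if the form $\cV_K$ is hyperbolic.

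\begin{proof}[Proof of Theorem~\textup{\ref{thm:C}}]
(a) Over the local ring of $\P^5$ at the generic point of~$\Y^2$, write $\psi=\psi_1\perp\psi_2$, where $\psi_1$ is nondegenerate and $\psi_2$ is a binary form whose coefficients are a regular system of parameters. Blow up~$\Y^2$. Let $e$ be a uniformizer along the exceptional divisor and let $K_0$ be its function field, which is purely transcendental over $\C(\Y^2)$. Write $\psi_2=e\psi_2'$, and let $\delta_1,\delta_2\in K_0^\times$ be the determinants of $\psi_1$ and~$\psi_2'$.

The element $\delta_1$ is not a square, because $\tY^{\ge2}$ is integral (use Lemma~\ref{lem:psi}). Neither is $\delta_2$, which defines a smooth conic in the generic fiber of the exceptional divisor. So $\delta_2$ is not a square in $K_0(\sqrt{\delta_1\delta_2})$. This is the residue field of an unramified extension of the valuation to $K=\C(\P^5)(\sqrt{\det\psi})$. The second residue $\psi'_2$ of $\cV_K=\psi_K$ is thus anisotropic, and $\cV_K$ is not hyperbolic.

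(b) We first show that the answer depends only on~$A$. For general $v_0$, the form $Q$ is nondegenerate, since its kernel is $A\cap(v_0\wedge\bw2V_6)$. Then $\Phi_y\simeq Q\perp\Phi_y|_A$. By the proof of Lemma~\ref{lem:Phi}, we have $\Phi_y(\alpha,\alpha')=\alpha\wedge\mathrm{pr}(\alpha')$ on~$A$, where $\mathrm{pr}$ is the projection to $\bw3U_5$ along $v_0\wedge\bw2V_6$. This expression does not involve~$V_5$. The form $Q$ is constant of odd rank $n+5$, and the nondegenerate part of $\Phi$ over $K$ is Witt equivalent to $\cV_K$ by the proof of Lemma~\ref{lem:psi}. So the Witt class of $\cV_K$ is the same for all smooth even-dimensional GM varieties with Lagrangian~$A$.

If $\tY^{\ge1}$ is singular, one of these varieties is a surface, by Theorem~\ref{thm:known}(a). For it, $\cV_K$ is oriented of rank~$2$, hence hyperbolic.

Assume now that $\tY=\tY^{\ge1}$ is smooth, and take for $X$ an ordinary fourfold. The complement $\tY'$ of the two points over $\bp$ lies over~$\Omega$. It has the same Picard group as~$\tY$, and the same cohomology in degrees at most~$6$. By the proof of Lemma~\ref{lem:cover}(b), the map $\cW\to\cV$ is locally the sum of an isomorphism and a map $s\colon\cO^2\to\cO$ whose zero scheme is the fixed surface~$Z$. So its cokernel is a line bundle on~$Z$, and its kernel is a line bundle of class $c_1(\cW)=-3H$. By \eqref{eq:chW} and Theorem~\ref{thm:known}(b),
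\[
\ch_2(\cV)=-\tfrac12H^2-\tfrac92H^2+[Z]=-\tfrac13c_2(\tY).
\]

The class $\Delta-\iota^*\Delta$ is algebraic and antiinvariant. Since $H^4(\tY,\Q)=\Sym^2H^2(\tY,\Q)$, it equals $H\eta$ for a Hodge class $\eta\in H^\perp$, so it vanishes when the Picard number is~$1$. The bundle $\cV$ is defined over the connected open subset of $\cM$ under consideration, so this class always vanishes. By \eqref{eq:Delta}, we get $\Delta=-\frac13c_2(\tY)$.

Since $H^3(\tY,\Z)=0$, our fibration is the projectivization of a topological vector bundle. Its first Chern class $\gamma$ satisfies $\gamma^2-\Delta\in4H^4(\tY,\Z)$. Let $(\,,\,)$ be the Beauville--Bogomolov form. The Fujiki relations
\[
\gamma^2\alpha\alpha'=(\gamma,\gamma)(\alpha,\alpha')+2(\gamma,\alpha)(\gamma,\alpha'),\qquad c_2(\tY)\,\alpha\alpha'=30(\alpha,\alpha')
\]
give, for all $\alpha,\alpha'\in H^2(\tY,\Z)$,
\[
\bigl((\gamma,\gamma)+10\bigr)(\alpha,\alpha')+2(\gamma,\alpha)(\gamma,\alpha')\equiv0\pmod4.
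\]
The lattice $H^2(\tY,\Z)$ is the sum of an even unimodular lattice and $\langle-2\rangle$. Taking $\alpha=\alpha'$ shows that $(\gamma,\alpha)$ is always even. Taking $(\alpha,\alpha')=1$ then gives $(\gamma,\gamma)\equiv2\pmod4$, so $\gamma$ is not divisible by~$2$. Hence its reduction $\bar\gamma$ is the unique nonzero element in the radical of the form on $H^2(\tY,\Z/2)$.

The Brauer class of the fibration is the image of $\bar\gamma$ in $\mathrm{Br}(\tY')\subset\mathrm{Br}(K)$. By the Kummer sequence, it vanishes if and only if $\bar\gamma$ is the reduction of a divisor class, which is the stated criterion. Finally, any lift of $\bar\gamma$ has square congruent to $-2$ modulo~$8$, whereas $(H,H)=2$. So the criterion fails when the Picard group is~$\Z H$.
\end{proof}

\end{document}
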